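\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label={(\roman*)},nosep}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title{Sharp entropic repulsion of the Gaussian free field\\ on transient Sierpinski carpet graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
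\maketitle

\begin{abstract}
Consider the Gaussian free field on a transient generalized Sierpinski carpet graph, with a hard wall under the level-$N$ subgraph. Chen and Ugurcan found the order of the logarithm of the probability that the field stays above the wall. We determine the exact constant and the second-order term, which involves the dimension of the equilibrium measure of the carpet. We locate the conditional mean within $O(N^{-1/2})$ at every vertex over the wall, and within $o(N^{-1/2})$ in the bulk, where the correction solves a Liouville equation on the carpet. The height is governed by the essential supremum of the on-diagonal Green's function. This always exceeds the infimum, so our result also corrects the height stated by Chen and Ugurcan.
\end{abstract}

\section{Introduction}

Let $\cG=(V,\sim)$ be a connected transient graph of bounded degree. We write $(Y_k)_{k\ge0}$ for simple random walk on $\cG$, with law $\mathbf P^x$ and expectation $\mathbf E^x$, and put
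$$
\Delta f(x)=\sum_{y\sim x}\big(f(y)-f(x)\big),\qquad E(f)=\sum_{\text{edges }\{x,y\}}\big(f(x)-f(y)\big)^2,\qquad G(x,y)=\frac1{\deg y}\sum_{k\ge0}\mathbf P^x[Y_k=y].
$$
Thus $Gf=\sum_yG(\cdot,y)f(y)$ inverts $-\Delta$. The \emph{Gaussian free field} on $\cG$ is the centered Gaussian field $\varphi$ with covariance $G$; its law is denoted by $\PP$. When the field is forced to be nonnegative on a large set, it rises far above zero to leave room for its downward spikes. This is \emph{entropic repulsion}. The two basic questions are how unlikely the constraint is and how high the field goes.

For a box $\Lambda_L$ of side $L$ in $\Z^d$, $d\ge3$, Bolthausen, Deuschel and Zeitouni \cite{BDZ} showed that the logarithm of the probability is asymptotic to $-2G(0,0)\Cp(\Lambda_L)\log L$, and that the height is asymptotic to $\sqrt{4G(0,0)\log L}$. Deuschel and Giacomin \cite{DG} proved that the recentered field converges to the free field. Chiarini and Pasqui \cite{CP} recently extended these first-order results to random conductances, where $G(0,0)$ is replaced by the essential supremum of the variances. Li and Shi \cite{LS} studied walls on $\Z^d$ placed near minus the repulsion height, and found a rate given by a variational problem with an exponential potential. For second-order results in the plane see \cite{FLW}.

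The fractal problem was introduced by Chen and Ugurcan \cite{CU}. On transient Sierpinski carpet graphs they gave upper and lower bounds for the exponential rate, and left open whether the constants can be matched. They also stated a first-order law for local averages of the conditioned field. The purpose of this paper is to give sharp answers to both questions, beyond first order, on every transient carpet. Three points have to be addressed.
\begin{itemize}
\item \emph{The variances $G(x,x)$ are not constant.} Near the low-dimensional faces of the orthant they may be larger than anywhere in the bulk, and these faces need not be polar. We show that they never affect the height.
\item \emph{The cost is decided in a thin boundary layer.} Its width varies from point to point, and its typical width is determined by the dimension of the equilibrium measure.
\item \emph{The renormalized capacities must converge} along the whole sequence of scales.
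\end{itemize}

\emph{Notation.} We write $|x|$ for the supremum norm and $\e_1,\dots,\e_d$ for the coordinate vectors. Positive constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on the carpet unless stated otherwise. Estimates for the field are meant for all large $N$.

\subsection{Generalized Sierpinski carpets and associated graphs}

\subsubsection{Construction of the fractal}

Fix an integer $\ell\ge3$ and a set $S\subsetneq\{0,\dots,\ell-1\}^d$ with $m_F$ elements, and let $F_1=\ell^{-1}(S+[0,1]^d)$. The nonempty compact set $F$ with $F=\ell^{-1}(S+F)$ is a \emph{generalized Sierpinski carpet} if the four conditions of \cite{BBKT} hold:
\begin{enumerate}[label={(GSC\arabic*)},leftmargin=5em]
\item $F_1$ is invariant under the isometries of $[0,1]^d$;
\item the interior of $F_1$ is connected;
\item if a cube $B\subset[0,1]^d$ is made of $2^d$ grid cubes of side $\ell^{-n}$, the interior of $F_1\cap B$ is empty or connected;
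\item $F_1$ contains the segment from $0$ to $\e_1$.
\end{enumerate}
Let $F_\infty=\bigcup_N\ell^NF$, and let $\nu$ be the Hausdorff measure on $F_\infty$ with $\nu(F)=1$. Let $\rho_F$ be the resistance scale factor \cite{BB99}, and put
$$
t_F=m_F\rho_F,\qquad d_h=\log_\ell m_F,\qquad d_w=\log_\ell t_F,\qquad \beta=d_h-d_w .
$$
Then $\rho_F=\ell^{-\beta}$, and $d_w>2$ for every carpet \cite{Kaj}. Our only assumption is transience, that is, $\beta>0$. It forces $d\ge3$.

\subsubsection{Sierpinski carpet graphs}

Let $W$ be the set of points of $\Z_+^d$ all of whose base-$\ell$ digit vectors lie in $S$. As in \cite{CU}, the field lives on the outer carpet graph $\cG_\infty$, the subgraph of $\Z^d$ induced by $V_\infty=W+\{0,1\}^d\subset F_\infty$. Let $\cG_N$ be the subgraph induced by $V_N=V_\infty\cap[0,\ell^N]^d$. Throughout,
$$
L=\ell^N,\qquad \partial V_N=\{x\in V_N:|x|=L\},\qquad B(x,r)=\{y\in V_\infty:|y-x|\le r\}.
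$$
An \emph{$n$-cell} is the part of $\cG_\infty$ in a cube $\ell^n(w+[0,1]^d)$ with $w\in W$. We use the following elementary consequences of (GSC1)--(GSC4).
\begin{enumerate}[label={(P\arabic*)},leftmargin=4em]
\item Each $n$-cell is a translate of $\cG_n$ and is invariant under the isometries of its cube. For $n\ge1$, every edge lies in an $n$-cell.
\item The edges of the cube of a cell are paths in the graph. The $j$-cells within an $n$-cell are connected to each other through common faces.
\item $\cG_n$ has graph diameter at most $C\ell^n$, and the graph distance on $\cG_\infty$ is comparable to $|x-y|$.
\end{enumerate}
Let $T$ be the entrance time of $V_N$, and let $q=q_N$ be the escape probability, $q(x)=\mathbf P^x[T=\infty]$. The equilibrium measure $\mu_N=\Delta q$ is carried by $\partial V_N$ and satisfies $G\mu_N=1-q$. Its mass is $\Cp(V_N)$, and we put $\omega_N=\mu_N/\Cp(V_N)$.

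\subsubsection{Dirichlet forms}

The Dirichlet form of Brownian motion on $F_\infty$ is unique up to a constant factor \cite{BBKT}; the facts we need about it are listed in the Appendix. We denote by $(\cE,\mathcal F)$ the multiple which is the limit of $\rho_F^NE$ (Proposition \ref{prop:conv}), and put $\cC=\mathcal F\cap C_c(F_\infty)$. Let $\Cp_\cE(F)$ be the $0$-order capacity of $F$, and let $\omega$ be the normalized equilibrium measure of $F$. We show in Proposition \ref{prop:dim} that there is a number $\delta\in(\beta,d_h)$ with
\begin{equation}\label{eq:delta}
\lim_{r\to0}\frac{\log\omega(\{z:|z-y|\le r\})}{\log r}=\delta\qquad\text{for $\omega$-a.e. }y .
\end{equation}

\subsection{Main results}

Write $g(x)=G(x,x)$. The bounds of \cite{CU} involve $\underline G=\inf g$ and $\overline G=\sup g$. The relevant constant turns out to be
$$
G_*=\lim_{R\to\infty}\sup\{g(x):x\in V_\infty,\ \min_ix_i\ge R\}.
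$$
By Lemma \ref{lem:diag}, $G_*$ is the essential supremum of $g$ in the sense of asymptotic density, and
\begin{equation}\label{eq:gap}
G_*\ge\Big(1+\frac1{6d}\Big)\underline G .
\end{equation}
Let $\gamma_x(\xi)=(2\pi g(x))^{-1/2}e^{-\xi^2/2g(x)}$ be the density of $\varphi_x$, and let $h=h_N$ be the largest solution of
\begin{equation}\label{eq:h}
\frac h{G_*}\sum_{x\in V_N}\gamma_x(h)=\rho_F^{-N}.
\end{equation}
We shall see that
\begin{equation}\label{eq:hbounds}
\Big(\frac12-\frac{d_h}\beta\Big)\log N-C\le\frac{h_N^2}{2G_*}-\log(t_F^N)\le\frac12\log N+C .
\end{equation}
The boundary layer is described by the length
$$
R_N(x)=L\wedge\dist\big(x,\{q_N\ge1/N\}\big).
$$
Our first theorem concerns the event $\Omega_{V_N}^+=\{\varphi_x\ge0\text{ for all }x\in V_N\}$.

\begin{theorem}\label{thm:prob}
On every transient Sierpinski carpet graph,
\begin{equation}\label{eq:first}
\lim_{N\to\infty}\frac{\log\PP(\Omega_{V_N}^+)}{\rho_F^{-N}\log(t_F^N)}=-G_*\Cp_\cE(F).
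\end{equation}
More precisely, $\rho_F^N\Cp(V_N)\to\Cp_\cE(F)$, and
\begin{align}
-\frac{\log\PP(\Omega_{V_N}^+)}{G_*\Cp(V_N)}&=\frac{h_N^2}{2G_*}+d_w\sum_y\omega_N(y)\log\frac{R_N(y)}{\ell^N}+O(1)\label{eq:third}\\
&=\frac{h_N^2}{2G_*}-\Big(\frac{d_w}{\delta-\beta}+o(1)\Big)\log N.\label{eq:second}
\end{align}
\end{theorem}

Since $d_w/(\delta-\beta)>1$, the right side of \eqref{eq:second} lies between $\log(t_F^N)-C\log N$ and $\log(t_F^N)-\frac12\log N$. So a correction of order $\log N$ is always present.

The second theorem describes the conditioned field. Let $F^\circ=F\cap[0,1)^d$, which is open in $F_\infty$.

\begin{theorem}\label{thm:height}
Let $\varphi^+$ have law $\PP(\,\cdot\mid\Omega^+_{V_N})$.
\begin{enumerate}
\item There is a coupling of $\varphi^+$ with a free field $\varphi$ such that
$$
\max_{x\in V_N}\Big\|\varphi^+_x-\varphi_x-\sqrt{2G_*\log(t_F^N)}\Big\|_{L^2}\le\frac{C\log N}{\sqrt N}.
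$$
\item Uniformly over all $x\in V_N$,
$$
\EE\varphi_x^+=h_N+\frac{G_*}{h_N}\Big(d_w\log\frac{R_N(x)}{\ell^N}+O(1)\Big).
$$
\item There is a unique continuous function $v_F$ on $F^\circ$, locally in $\mathcal F$, such that $v_F(y)-d_w\log(1-|y|)$ is bounded and
\begin{equation}\label{eq:liouville}
\cE(v_F,f)=\int e^{-v_F}f\,d\nu\qquad\text{for all $f\in\cC$ supported in }F^\circ .
\end{equation}
Uniformly for $\ell^{-N}x$ in compact subsets of $F^\circ$,
$$
\EE\varphi_x^+=h_N+\frac{G_*}{h_N}\big(v_F(\ell^{-N}x)+o(1)\big).
$$
\end{enumerate}
\end{theorem}

The average of $\varphi$ over $V_N\cap B(x,\epsilon L)$ has variance $O((\epsilon L)^{-\beta})$. By (i), the same average of $\varphi^+$ is therefore $\sqrt{2G_*\log(t_F^N)}+o(1)$ in probability. Theorem 1.2 of \cite{CU} asserts that it is asymptotic to $\sqrt{2\underline G\log(t_F^N)}$. In view of \eqref{eq:gap}, the lower bound in that statement is true, but the upper bound fails for every transient carpet. (One gap in its proof is the estimate of $K_2$ in \cite[\S4.2]{CU}, which omits pairs of distinct cells.)

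Two things are not determined here. We obtain no rate for the convergence of the capacities, which is why \eqref{eq:second} is normalized by $\Cp(V_N)$. We also do not know whether the middle term of \eqref{eq:hbounds}, divided by $\log N$, converges. That is a question about the function $g$ alone, and \eqref{eq:h} accounts for it exactly.

The rest of the paper is organized as follows. Section \ref{sec:pot} contains the potential theory. Theorem \ref{thm:prob} is proved in Section \ref{sec:prob}, by raising the wall continuously and estimating the conditional mean at each stage. Theorem \ref{thm:height} is proved in Section \ref{sec:height}. Quoted results on Dirichlet forms and Gaussian measures are stated in the Appendix.

\section{Green's functions and equilibrium measures on Sierpinski carpets}\label{sec:pot}

\emph{Notation.} We write $\tau_B$ for the exit time from $B$, and $G_B$ for the Green's function killed at $\tau_B$.

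The walk on $\cG_\infty$ satisfies sub-Gaussian heat kernel estimates, by \cite{BB99,BBgraph} and their stability under rough isometries \cite{BBK}. We use the following consequences. For $r\ge1$,
\begin{equation}\label{eq:green}
|B(x,r)|\asymp r^{d_h},\qquad G(x,y)\asymp(1+|x-y|)^{-\beta}.
\end{equation}
The Harnack inequality holds: there is $\Lambda\ge2$ such that a nonnegative function harmonic in $B(x,\Lambda r)$ has comparable values on $B(x,r)$. Hence bounded harmonic functions are H\"older continuous on the scale of the ball. From \eqref{eq:green} we get $G\one_{B(x,r)}\le Cr^{d_w}$, $\Cp(V_N)\asymp L^\beta$, and
\begin{equation}\label{eq:killed}
0\le G(y,z)-G_B(y,z)\le C\dist(z,V_\infty\setminus B)^{-\beta}.
\end{equation}
We take $\Lambda$ so large that $G_{B(x,\Lambda r)}(y,z)\ge cr^{-\beta}$ for $y,z\in B(x,r)$. Finally, if $f\ge0$ is supported in $V_N$, then
\begin{equation}\label{eq:mass}
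\sum_xf(x)=\sum_y\mu_N(y)Gf(y)\le CL^\beta\|Gf\|_\infty .
\end{equation}

\subsection{The on-diagonal Green's function}

Let $k$ be the largest integer with $\{0,\dots,\ell-1\}^k\times\{0\}^{d-k}\subset S$. Then $1\le k\le d-1$.

\begin{lemma}\label{lem:diag}
There is $n_0$ such that the following hold for all $n\ge1$.
\begin{enumerate}
\item Every $(n+n_0)$-cell has a vertex in the interior of its cube with $g\ge G_*-C\rho_F^n$.
\item If at most $d-k$ coordinates of $x$ are smaller than $\ell^n$, then $g(x)\le G_*+C\rho_F^n$. If at most $d-k+1$ are, then $g(x)\le2G_*+C\rho_F^n$.
\item We have $k\le\beta+2$, and \eqref{eq:gap} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\St(z)=\{\epsilon\in\{-1,0\}^d:z+\epsilon\in W\}$ the \emph{star} of $z\in\Z_+^d$. Given $x\in V_\infty$, choose $z$ with $|x-\ell^nz|\le\ell^n/2$. Let $U$ be the set of vertices in $\ell^n(z+(-1,1)^d)$, and put $g_n(x)=G_U(x,x)$. By (P1), $g_n(x)$ depends only on $n$, $\St(z)$ and $x-\ell^nz$. Moreover
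$$
0\le g(x)-g_n(x)\le C\rho_F^n,\qquad 1/g_n(x)=\min\{E(f):f(x)=1,\ f=0\text{ off }U\}.
$$

Call a star \emph{interior} if it is the star of a point with positive coordinates. There are finitely many stars. So, for some $n_0$, each interior star occurs at a point of $(0,\ell^{n_0})^d$, and hence at all its translates by $\ell^{n_0}W$. If $\St(z)$ is interior, every $(n+n_0)$-cell therefore has an interior vertex $x'$ with $|g(x')-g(x)|\le C\rho_F^n$. Choosing $x$ with $\min_ix_i\ge\ell^n$ and $g(x)\ge G_*-\rho_F^n$ gives (i). Choosing cells far from the coordinate hyperplanes gives $g(x)\le G_*+C\rho_F^n$ whenever $\St(z)$ is interior.

We claim that $\St(z)$ is interior if $z$ has $i\le d-k$ zero coordinates. Suppose that $i\ge1$ and that these are the first $i$. The set $\{0\}^{i-1}\times\{0,\dots,\ell-1\}^{d-i+1}$ meets $S$, but it is not contained in $S$ because $d-i+1>k$. So it contains two neighbors of which exactly one is in $S$. By (GSC1) we may take them to be $s\in S$ and $s-\e_i\notin S$. If $\ell^j>|z|$, then $z+\ell^js$ has the same star as $z$ and only $i-1$ zero coordinates. Induction proves the claim, and with it the first part of (ii).

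Now let $z_1=0$ and $\ell^j>|z|$, and put $z'=z+\ell^j\e_1$ and $x'=x+\ell^{n+j}\e_1$. Then $z'$ has one zero coordinate fewer than $z$, and $\St(z')$ is the union of $\St(z)$ and its mirror image. Extending a test function evenly at most doubles its energy, so $g_n(x)\le2g_n(x')$. This proves the second part of (ii).

For \eqref{eq:gap}, use the same construction with $z=(0,\ell,\dots,\ell)$ and $x=\ell^nz$. The minimizer for $x'$ is even. Let $f$ be one half of it, translated back to $U$. Split $E(f)=E_0+E_1$, where $E_0$ comes from the edges in $\{y_1=0\}$. Each such edge $\{y,y'\}$ has the detour $y,\,y+\e_1,\,y'+\e_1,\,y'$, so $E_0\le6(d-1)E_1$. Hence
$$
\frac1{g_n(x')}=E_0+2E_1\ge\Big(1+\frac1{6d}\Big)E(f)\ge\Big(1+\frac1{6d}\Big)\frac1{G_*+C\rho_F^n}.
$$
Letting $n\to\infty$ gives \eqref{eq:gap}. Finally, $\cG_\infty$ contains a copy of $\Z_+^k$. If $k\ge3$, Rayleigh monotonicity gives $\Cp(V_N)\ge cL^{k-2}$, so $k-2\le\beta$. For $k\le2$ this is trivial.
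\end{proof}

Define the exceptional set $\cB$ and the weight $\lambda$ by
$$
\cB=\{x\in V_N:g(x)>G_*+1/N\},\qquad\lambda(x)=\frac h{G_*}\gamma_x(h)\one_{V_N\setminus\cB}(x).
$$
When speaking of convergence, we regard functions and measures on $V_\infty$ as living on $L^{-1}V_\infty\subset F_\infty$.

\begin{lemma}\label{lem:weight}
\begin{enumerate}
\item If $\xi^2\ge(2G_*-o(1))\log(t_F^N)$, then $\sum_{y\in\cB}G(x,y)\gamma_y(\xi)\le L^{-c}$ for all $x$.
\item The bounds \eqref{eq:hbounds} hold, and $\lambda\le N^CL^{-d_w}$.
\item $\rho_F^N\lambda$ converges weakly to $\nu|_F$. For $x\in V_N$ and $r\ge L^{2/3}$,
$$
\lambda(B(x,r))\ge c(r\wedge L)^{d_h}L^{-d_w},\qquad\|G(\one_{B(x,r)}\lambda)\|_\infty\le C(r/L)^{d_w}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $n$ be the least integer for which the errors $C\rho_F^n$ in Lemma \ref{lem:diag} are at most $1/N$, so that $\ell^n\asymp N^{1/\beta}$. Then $\cB=\cB_1\cup\cB_2$, where the points of $\cB_1$ have exactly $d-k+1$ coordinates below $\ell^n$, and those of $\cB_2$ have more. We have $|\cB_i\cap B(x,r)|\le N^Cr^{k-i}$. Summing over dyadic annuli and using $k\le\beta+2$ gives
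$$
G\one_{\cB_1}\le N^CL,\qquad G\one_{\cB_2}\le N^C .
$$
On $\cB_1$ we have $g\le2G_*+1/N$, so $\gamma_y(\xi)\le L^{-d_w/2+o(1)}$. On $\cB_2$ we have $\gamma_y(\xi)\le L^{-c}$, since $g\le\overline G$. As $d_w>2$, (i) follows.

(ii): The left side of \eqref{eq:h} is decreasing in $h$ for $h^2\ge\overline G$. Let $\xi^2=2G_*\log(t_F^N)+O(\log N)$. By Lemma \ref{lem:diag}(i), at least $cL^{d_h}N^{-d_h/\beta}$ vertices of $V_N$ have $g\ge G_*-1/N$. Together with (i) and \eqref{eq:mass}, this gives
$$
cL^{d_h}N^{-d_h/\beta}e^{-\xi^2/2G_*}\le\sum_{x\in V_N}\gamma_x(\xi)\le CL^{d_h}e^{-\xi^2/2G_*}+CL^{\beta-c}.
$$
This proves \eqref{eq:hbounds}. It follows that $\lambda\le Che^{-h^2/2G_*}\le N^CL^{-d_w}$.

(iii): By (i), \eqref{eq:mass} and \eqref{eq:h}, $\lambda(V_N)=(1+o(1))L^\beta$. Now let $n=\lceil N/2\rceil$. In an $n$-cell, the vertices within distance $\ell^{n/2}$ of the boundary of the cube form a fraction at most $e^{-cN}$. By (ii), their weight is $o(m_F^nL^{-d_w})$. The other vertices are not in $\cB$. By \eqref{eq:killed}, the values of $g$ at corresponding such vertices of two $n$-cells differ by at most $e^{-cN}$, so their weights have ratio $1+o(1)$. Hence every $n$-cell of $\cG_N$ has weight $(1+o(1))m_F^nL^{-d_w}$, uniformly.

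This gives the weak convergence, the lower bound, and $\lambda(B(y,r'))\le Cr'^{\,d_h}L^{-d_w}$ for all $y$ and $r'\ge\ell^n$. The potential bound follows by summing over dyadic annuli. Distances below $\ell^n$ contribute at most $N^CL^{-d_w/2}$ by (ii).
\end{proof}

\subsection{The escape probability near the boundary}

We need a Carleson estimate and a boundary Harnack principle, uniformly in $N$. Such results are familiar for uniform domains; see \cite{BM} for a general setting. We give direct proofs for our graphs, the second by the box argument of Bass and Burdzy \cite{BaBu}.

Put $M(y,r)=\max_{B(y,r)}q$. For $n\le N$, call an $n$-cell $Q$ \emph{basal} if it lies in $\{L\le x_1\le L+\ell^n\}$. Its \emph{base} is its face in $\{x_1=L\}$, and $a_Q$ denotes the least corner of the opposite face. Let $Q_\emptyset=L\e_1+V_N$.

\begin{lemma}\label{lem:escape}
There are $\alpha,\alpha'>0$ such that the following hold for $1\le r\le R\le L$.
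\begin{enumerate}
\item If $y\in V_N$ and $z\in B(y,r)$, then $\mathbf P^z[\tau_{B(y,R)}\le T]\le C(r/R)^\alpha$. Hence $M(y,r)\le C(r/R)^\alpha M(y,R)$.
\item If $Q\subset Q_\emptyset$ is a basal $n$-cell and $y$ lies in its base, then $M(y,\ell^n)\asymp q(a_Q)$, and
$$
c\Big(\frac{x_1-L}{\ell^n}\Big)^{\alpha'}\le\frac{q(x)}{q(a_Q)}\le C\qquad(x\in Q).
$$
Also $q(a_{Q_\emptyset})\ge c$.
\item If $y\in\partial V_N$, then $M(y,L)\ge c$, $M(y,r)\ge c(r/R)^{\alpha'}M(y,R)$, and $\mu_N(B(y,r))\asymp r^\beta M(y,r)$.
\end{enumerate}
\end{lemma}

Since $q\le1$, the second inequality in (iii), which we call \emph{doubling}, extends to all $1\le r\le R$.

\begin{proof}
(i): The set $D=V_N\cap B(y,r)$ has at least $cr^{d_h}$ points. With $B=B(y,\Lambda r)$, the walk from $z$ hits $D$ before leaving $B$ with probability at least $G_B\one_D(z)/\|G\one_D\|_\infty\ge c$. Now iterate over scales.

(ii): Let $Q$ be any basal $n$-cell with $n\ge1$. Two of its $(n-1)$-cells with a common face have a common corner off the base. By (P2), all corners of these subcells which are off the base are joined to $a_Q$ by paths of length at most $C\ell^n$ in $\{x_1\ge L+\ell^{n-1}\}$. By (P3), so are all vertices of the subcells that are not basal. Harnack's inequality gives $q\asymp q(a_Q)$ at all these points. (For bounded $n$, including $n=0$, use instead that $q(x)\ge q(x')/2d$ if $x\notin V_N$ and $x'\sim x$.)

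In particular, $q(a_Q)\asymp q(a_{Q'})$ if $Q'$ is a basal $(n-1)$-cell in $Q$. The same holds if $Q'$ is a basal $n$-cell meeting $Q$, because the two share a corner off the base. Given $x\in Q$ with $x_1>L$, take a decreasing chain of cells containing $x$ and stop at the last basal one. This gives, for some $\alpha'$,
\begin{equation}\label{eq:chain}
c\Big(\frac{x_1-L}{\ell^n}\Big)^{\alpha'}q(a_Q)\le q(x)\le C\Big(\frac{\ell^n}{x_1-L}\Big)^{\alpha'}q(a_Q).
\end{equation}
Since $1-q=G\mu_N$, we have $q(KL\e_1)\ge1/2$ for a large constant $K$. A Harnack chain along the axis gives $q(a_{Q_\emptyset})\ge c$.

It remains to show that $M(y,r)\le Cq(a_Q)$ for $r=\ell^n$. If $N-n$ is bounded this holds because $q(a_Q)\ge c$, so assume that $N-n$ is large. Let $x\in B(y,3r)\setminus V_N$ and $t(x)=|x|-L$. Exchanging the first coordinate of $x$ with a largest one preserves $q$ and moves $x$ by at most $6r$. The new point lies in a basal $(n+3)$-cell which meets the one containing $Q$. Thus \eqref{eq:chain} gives
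\begin{equation}\label{eq:rough}
q(x)\le C(r/t(x))^{\alpha'}q(a_Q).
\end{equation}
Let $x$ maximize $q\,b^{\alpha'}$ over $B(y,3r)$, where $b(x)=3r-|x-y|$. Then $q\le2^{\alpha'}q(x)$ on $B(x,b(x)/2)$. Reflecting the coordinates of $x$ that exceed $L$ produces $\bar x\in V_N$ with $|x-\bar x|\le2t(x)$. If $t(x)\le b(x)/8$, then (i) yields
$$
q(x)\le C\big(t(x)/b(x)\big)^\alpha M(\bar x,b(x)/4)\le C\big(t(x)/b(x)\big)^\alpha q(x).
$$
So $t(x)\ge cb(x)$ in all cases, and by \eqref{eq:rough} the maximum is at most $Cr^{\alpha'}q(a_Q)$. Since $b\ge2r$ on $B(y,r)$, (ii) follows.

(iii): By symmetry assume $y_1=L$. The first two inequalities follow from (ii), applied along a chain of cells containing $y$. With $B=B(y,\Lambda r)$, the function $q+G_B\mu_N=\mathbf E^{\,\cdot}q(Y_{\tau_B})$ is harmonic in $B$ and dominates $q$. Harnack's inequality and doubling give
$$
G_B\mu_N(y)\asymp M(y,r).
$$
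This implies $\mu_N(B(y,r))\le Cr^\beta M(y,r)$. By this bound and (i), for $1/r\le\epsilon\le1$ the ball $B(y,\epsilon r)$ contributes at most $C\epsilon^\alpha M(y,r)$ to $G_B\mu_N(y)$. Fixing a small $\epsilon$, we get $\mu_N(B)\ge cr^\beta M(y,r)$ for large $r$, and doubling gives the lower bound. For bounded $r$, use $\mu_N(y)\ge q(y+\e_1)\ge cM(y,1)$.
\end{proof}

\begin{lemma}\label{lem:bhp}
Let $f,f'$ be functions on $V_n$ that vanish on $\{x_1=0\}$, are harmonic at the vertices in $(0,\ell^n)^d$, and lie between $c(x_1/\ell^n)^{\alpha'}$ and $C$. Then $f\asymp f'$ at all vertices at distance at least $\ell^{n-d}$ from the other $2d-1$ faces of the cube.
\end{lemma}

\begin{proof}
Let $b(x)$ be the distance from $x$ to those faces, and put
$$
b_j=\ell^{n-d}(1-2^{-j/2}),\qquad U_j=\{x:b(x)\ge b_j,\ x_1\ge2^{-j}\ell^n\},\qquad\Theta_j=\max_{U_j}f/f' .
$$
Then $\Theta_0\le C$. Start the walk at $x\in U_j\setminus U_{j-1}$. Stop it when it reaches $\{x_1=0\}$, or reaches $\{x_1\ge2^{1-j}\ell^n\}$, or has moved a distance $\lfloor b_j-b_{j-1}\rfloor$. In the second case it stops in $U_{j-1}$.

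Identify $V_n$ with $\ell^n\e_1+V_n$ and apply Lemma \ref{lem:escape}(i) with $N=n$. From any point of height at most $2^{1-j}\ell^n$, the walk is stopped before moving a distance $C2^{-j}\ell^n$ with probability at least $1/2$. So the third case has probability at most $C\exp(-c2^{j/2})$. Optional stopping gives
$$
f(x)\le\Theta_{j-1}f'(x)+C\exp(-c2^{j/2}),\qquad\text{whence}\qquad\Theta_j\le\Theta_{j-1}+C2^{j\alpha'}\exp(-c2^{j/2}).
$$
Thus $\sup_j\Theta_j\le C$. Now exchange $f$ and $f'$.
\end{proof}

\subsection{Convergence of discrete Dirichlet forms}

Cao and Chen \cite{CC} proved convergence along the whole sequence for reflected Brownian motions on pre-carpets, and remarked that their method adapts to graphs; see also \cite{CC2}. We need the statement for $\cG_\infty$, so we include a proof. Like theirs, it rests on the uniqueness theorem of \cite{BBKT} and on pasting near-minimizers from one scale into the cells of another. Put $\cE_N=\rho_F^NE$, and let $\cE^0$ be any normalization of the form of Brownian motion on $F_\infty$.

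\begin{proposition}\label{prop:conv}
There is a positive multiple $\cE$ of $\cE^0$ with the following properties.
\begin{enumerate}
\item If $f_N\to f\in C_c(F_\infty)$ uniformly, with supports in a fixed bounded set, then $\liminf\cE_N(f_N)\ge\cE(f)$. Here $\cE=\infty$ off $\mathcal F$.
\item Each $f\in\cC$ is the uniform limit of functions $f_N$, supported in any prescribed neighborhood of the support of $f$, with $\cE_N(f_N)\to\cE(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use facts (A1)--(A4) of the Appendix and the notation $\cE^Q$, $\Gamma$ introduced there. For a cell $Q$ of $F_\infty$, let $\cE_N^Q$ be the part of $\cE_N$ coming from edges in $Q$. Let $\hat\cE_N^Q$ be the same sum, with weight $2^{-j}$ for an edge lying in $j$ faces of the cube of $Q$. Then $\sum_Q\hat\cE^Q_N\le\cE_N$ for cells of equal size, and $\sum_{Q\subset F}\hat\cE_N^Q\le\hat\cE_N^F$.

Let $\Pi_Nf(x)$ be the mean of $f$ over the ball of radius $1/L$ about $x/L$. By the Poincar\'e inequality,
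\begin{equation}\label{eq:PI}
\rho_F^N|\Pi_Nf(x)-\Pi_Nf(y)|^2\le C\,\Gamma(f)(\{z:|z-x/L|\le C/L\})\qquad(x\sim y).
\end{equation}

By \cite[Theorems 8.5 and 11.10]{DM}, every subsequence has a further subsequence along which, for each cell $Q$, $\hat\cE_N^Q$ $\Gamma$-converges in the uniform topology of $C(Q)$ to a quadratic form $\cD^Q$. These forms are Markovian, vanish on constants, and are invariant under the cube isometries between cells of equal size. Moreover $\cD^Q\asymp\cE^Q$. The upper bound follows from \eqref{eq:PI}. For the lower bound take $Q=F$ and $f_N\to f$ uniformly. Let $\tilde f_N$ equal, on each cell of side $1/L$, the value of $f_N$ at its least corner. Then $e_n(\tilde f_N)\le Ce_N(\tilde f_N)\le C\hat\cE^F_N(f_N)$ by (A3). Let $N\to\infty$ and take the supremum over $n$.

\textbf{Step 1.} \emph{For $f\in\cC$ and a cell $Q$ there are correctors $\kappa_N$, supported in the open cube of $Q$, such that along the subsequence}
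\begin{equation}\label{eq:corr}
\|\kappa_N\|_\infty\to0,\qquad\limsup\cE_N^Q(\Pi_Nf+\kappa_N)\le\cD^Q(f).
\end{equation}
Take $f_N\to f$ uniformly on $Q$ with $\hat\cE_N^Q(f_N)\to\cD^Q(f)$. Choose $\chi\in\cC$ with values in $[0,1]$, supported in the open cube, and equal to $1$ at the points of $Q$ at distance at least $\epsilon$ from the boundary $\partial Q$ of the cube. Put $\kappa_N=(\Pi_N\chi)(f_N-\Pi_Nf)$. Across an edge, with bars denoting averages over its endpoints,
$$
\nabla(\Pi_Nf+\kappa_N)=\overline{\Pi_N\chi}\,\nabla f_N+(1-\overline{\Pi_N\chi})\nabla\Pi_Nf+\overline{(f_N-\Pi_Nf)}\,\nabla\Pi_N\chi .
$$
The energy of the last term tends to $0$. By convexity and \eqref{eq:PI}, the upper limit in \eqref{eq:corr} is at most $\cD^Q(f)+C\Gamma(f)(\{\dist(\cdot,\partial Q)\le2\epsilon\})$. Since $\Gamma(f)(\partial Q)=0$, a diagonal argument gives \eqref{eq:corr}.

\textbf{Step 2.} \emph{$\cD^F=a\,\cE^F$ for some $a>0$.} Divide $F$ into cells $Q$ of side $\ell^{-n}$. The choice of weights gives $\cD^F\ge\sum_Q\cD^Q$, and adding the correctors of all these cells gives the reverse inequality. It follows that $\cD^F$ is strongly local. It also follows that $\cD^F(f\circ\phi_Q)=m_F^n\cD^Q(f)$, where $\phi_Q$ is the folding map onto $Q$. So the conditions of (A4) hold for continuous functions. Since $\cD^F\asymp\cE^F$, the closure of $\cD^F$ is a regular Dirichlet form with the same domain as $\cE^F$, and the conditions extend by density. Now apply (A4).

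\textbf{Step 3.} \emph{The constant $a$ does not depend on the subsequence.} Let $a,a'$ be the constants of two subsequences $\mathcal N,\mathcal N'$. Fix $f\in\cC$ that is harmonic near $F$ and not constant on $F$, for instance a cut-off Green's function with pole just outside $F$. For a cell $Q\subset F$ of side $\ell^{-m}$, let $o_Q$ be the oscillation of $f$ on the $3\ell^{-m}$-neighborhood of $Q$. Then $\max_Qo_Q\to0$ as $m\to\infty$. The mean value and Poincar\'e inequalities give $\rho_F^m\sum_Qo_Q^2\le C(f)$ for large $m$.

Dilate by $\ell^m$, translate, subtract a constant and divide by $o_Q$. Then $f$ near $Q$ becomes a harmonic function bounded by $1$ on the $3$-neighborhood of one of finitely many unit cells $Q'$. These functions are equicontinuous on the $2$-neighborhood. By Caccioppoli's inequality they are totally bounded for the energy seminorm on the $1$-neighborhood. Apply Step 1 along $\mathcal N$ to a finite $\epsilon$-net, and use \eqref{eq:PI} for the differences. We obtain one $n\in\mathcal N$ such that every function $\tilde f$ of the family has a corrector $\kappa$ with
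$$
\|\kappa\|_\infty\le1,\qquad\cE_n^{Q'}(\Pi_n\tilde f+\kappa)^{1/2}\le(a\,\cE^{Q'}(\tilde f))^{1/2}+C\epsilon .
$$
For $N=m+n$, scale these correctors back and add them to $\Pi_Nf$. The resulting functions $f_N$ converge uniformly to $f$ as $m\to\infty$. By Minkowski's inequality,
$$
\cE_N^F(f_N)^{1/2}\le(a\,\cE^F(f))^{1/2}+C(f)\epsilon .
$$
Letting $N\to\infty$ along $\mathcal N'$, and then $\epsilon\to0$, gives $a'\le a$. By symmetry $a'=a$.

Thus $\hat\cE_N^Q$ $\Gamma$-converges to $a\,\cE^Q$ along the whole sequence for $Q=F$, and by scaling for every cell. Put $\cE=a\,\cE^0$. Summing over cells gives (i), and Step 1 on small cells gives (ii).
\end{proof}

\begin{lemma}\label{lem:sol}
\begin{enumerate}
\item Let $U\subset F_\infty$ be open. Suppose that $w_N\to w\in C(U)$ locally uniformly, and that the measures $-\rho_F^N\Delta w_N$ are nonnegative and converge vaguely to $\sigma$ on $U$. Then $w$ is locally in $\mathcal F$, and $\cE(w,f)=\int f\,d\sigma$ for all $f\in\cC$ supported in $U$.
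\item The functions $q_N$ converge locally uniformly, $\rho_F^N\Cp(V_N)\to\Cp_\cE(F)$, and $\omega_N\to\omega$ weakly.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Take $\chi\in\cC$ supported in $U$ and equal to $1$ near the support of $f$, and put $\chi_N=\Pi_N\chi$. The identity
$$
E(\chi_Nw_N)=-\sum_x\chi_N^2w_N\Delta w_N+\sum_{\{x,y\}}w_N(x)w_N(y)\big(\chi_N(x)-\chi_N(y)\big)^2
$$
shows that $\cE_N(\chi_Nw_N)$ is bounded. So $\chi w\in\mathcal F$. Let $f_N$ be as in Proposition \ref{prop:conv}(ii). Apply Proposition \ref{prop:conv}(i) to $f_N+t\chi_Nw_N$ and let $t\to0$ from both sides. This gives $\cE_N(f_N,w_N)\to\cE(f,w)$. The left side equals $-\rho_F^N\sum f_N\Delta w_N$, which tends to $\int f\,d\sigma$.

(ii): By Lemma \ref{lem:escape}(i) and interior H\"older continuity, the $q_N$ are equicontinuous. Let $(w,\sigma)$ be a subsequential limit of $(1-q_N,\rho_F^N\mu_N)$. Then $w=1$ on $F$, and $w$ vanishes at infinity. By Lemma \ref{lem:escape}, $\sigma$ gives mass at most $Cr^{\beta+\alpha}$ to balls of radius $r$, so its Green potential is bounded, continuous and vanishes at infinity. By (i), the difference of $w$ and this potential is harmonic on $F_\infty$, and hence zero. So $\sigma$ is the equilibrium measure of $F$, and $w$ is its equilibrium potential.
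\end{proof}

\subsection{The dimension of the equilibrium measure}

The idea of treating harmonic measure on a self-similar boundary as a nearly stationary sequence of digits goes back to Carleson \cite{Car}. Let $\Sigma=\{s\in S:s_1=0\}$. The words $w\in\Sigma^j$, read from the coarsest digit, label the basal $(N-j)$-cells $Q_w\subset Q_\emptyset$. Write $a_w=a_{Q_w}$. To each $y\in V_N$ with $y_1=L$, assign one word $w\in\Sigma^N$ with $y\in Q_w$. Let $\pi_N$ be the law of this word under $\omega_N(\,\cdot\mid y_1=L)$. We write $[w]$ for the cylinder of words beginning with $w$.

\begin{proposition}\label{prop:dim}
There is $\delta\in(\beta,d_h)$ for which \eqref{eq:delta} holds. If $j\to\infty$ with $j\le N/2$, then $j^{-1}\log_\ell M(y,\ell^{N-j})\to\beta-\delta$ in $\omega_N$-probability.
\end{proposition}

\begin{proof}
Let $w^*$ be the word $\e_2\e_3\cdots\e_d$. If $Q_w$ is an $n$-cell, then $Q_{ww^*}$ is at distance more than $\ell^{n-d}$ from all faces of $Q_w$ except the base. So the vertices coded in $[w]$ include all points of $\partial V_N$ in a ball of radius $\ell^{n-d}$ centered on the base, and they lie in a ball of radius $\ell^n$. Lemma \ref{lem:escape} gives, for $w\in\Sigma^j$, $s\in\Sigma$ and $j<N-d$,
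\begin{equation}\label{eq:cyl}
\pi_N[w]\asymp\ell^{-j\beta}q_N(a_w),\qquad\pi_N[ws]\ge c\,\pi_N[w].
\end{equation}

Let $\pi_N^w$ be the conditional law of the letters that follow $w$. Let $\mathcal M$ be the set of laws on $\Sigma^{\mathbb N}$ that are limits of $\pi^w_N$ as the number $n=N-j$ of remaining letters tends to infinity. This set is stable under conditioning on an initial word and deleting it, and its members satisfy the second inequality in \eqref{eq:cyl}. Apply Lemma \ref{lem:bhp} to $q_N/q_N(a_w)$ on $Q_w$ and to $q_n$ on $\ell^n\e_1+V_n$. For a word $w'\in\Sigma^i$ beginning with $w^*$, and $i<n-d$, we get
$$
\pi_N^w[w']\asymp\ell^{-i\beta}q_n(a_{w'}),
$$
where $a_{w'}$ now refers to level $n$. The right side converges as $n\to\infty$, by Lemma \ref{lem:sol}(ii). Hence \emph{all members of $\mathcal M$ are uniformly comparable on $[w^*]$}.

Let $H_j^+$ and $H_j^-$ be the supremum and the infimum over $\mathcal M$ of the entropy of the first $j$ letters. By the chain rule, the first is subadditive and the second is superadditive. So $H^\pm=\lim H^\pm_j/j$ exist, with $H_j^+\ge jH^+$ and $H_j^-\le jH^-$. For $\pi\in\mathcal M$ put $I_j=-\log\pi[w_1\cdots w_j]$. Its increments over blocks of $b$ letters lie in $[0,Cb]$ and have conditional means in $[H_b^-,H_b^+]$. Taking $b$ large and applying Azuma's inequality, we find for each $\epsilon>0$ that
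\begin{equation}\label{eq:azuma}
\pi\big(I_j/j\notin[H^--\epsilon,H^++\epsilon]\big)\le C(\epsilon)e^{-c(\epsilon)j}.
\end{equation}
The same holds for $\pi_N$ if $j\le N/2$ and $N$ is large. Indeed, by compactness, its conditional laws of $b$ further letters are then uniformly close to those of members of $\mathcal M$.

For each $j$, choose two members of $\mathcal M$ whose first $j$ letters have entropy at least $jH^+-1$ and at most $jH^-+1$ respectively. By \eqref{eq:azuma}, $I_j/j\to H^+$ in probability under the first, and $I_j/j\to H^-$ under the second. The two laws are comparable on $[w^*]$, which has mass at least $c$. So some word in $[w^*]$ is typical for both, and for this word the two values of $I_j$ differ by at most $C$. Therefore $H^+=H^-$. Call the common value $\delta\log\ell$.

The assertion about $M$ now follows from \eqref{eq:cyl}, \eqref{eq:azuma}, Lemma \ref{lem:escape}(ii) and the symmetry between the $d$ faces of $\partial V_N$. Lemma \ref{lem:escape}(i) gives $\delta\ge\beta+\alpha$, and clearly $\delta\le\log_\ell|\Sigma|<d_h$.

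Finally, let $\pi$ be a limit point of $(\pi_N)$. If $y\in F$ is coded by $w\in\Sigma^{\mathbb N}$, then Lemma \ref{lem:escape} and $\omega_N\to\omega$ show that the ball of radius $\ell^{-j}$ about $y$ has $\omega$-mass comparable to $\pi[w_1\cdots w_j]$. The measure $\omega$ is dominated by the sum of the images of $\pi$ on the $d$ faces. So \eqref{eq:azuma} and the Borel--Cantelli lemma give \eqref{eq:delta}.
\end{proof}

\subsection{The main lemma}

For $0\le A\le N^2$ define
$$
r_A(x)=L\wedge\dist\big(x,\{Aq\ge1\}\big),\qquad\Psi_A(z)=d_w\,\mathbf E^z\Big[\log\frac{r_A(Y_T)}L;\,T<\infty\Big]-Aq(z).
$$
Thus $r_A$ is $1$-Lipschitz, $R_N=r_N$, and $\Psi_A=d_w\log(r_A/L)$ on $V_N$. The function $\Psi_A$ will be our approximation to the rescaled conditional mean.

\begin{lemma}[The main lemma]\label{lem:main}
There is $c_0>0$ such that the following hold for $x\in V_N$ and $r=r_A(x)$.
\begin{enumerate}
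\item $r\ge LN^{-C}$, and $L-|x|\le R_N(x)\le C(L-|x|)+LN^{-c}$.
\item $\Psi_A\ge\Psi_A(x)-C$ on $B(x,c_0r)$. For $K\ge2$, $\Psi_A\le\Psi_A(x)+C\log K-Aq$ on $B(x,Kr)$.
\item If $A>0$, then $|\log(r/R_N(x))|\le C(1+|\log(A/N)|)$.
\item $\displaystyle\sum_y\omega_N(y)\log\frac{R_N(y)}L=-\frac{1+o(1)}{\delta-\beta}\log N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that if $x\in V_N$ and $z\notin V_N$, then by (P3) some point of $\partial V_N$ lies within $C|x-z|$ of $x$.

(i): If $r<L$, then $1\le AM(x,r)\le CA(r/L)^\alpha$. This gives the first bound. The second holds because $q=0$ on $V_N$. For the third, $x$ lies in a cell of side at most $C(L-|x|+1)$ that meets $\partial V_N$, and $R_N\le CLN^{-1/\alpha'}$ on $\partial V_N$ by Lemma \ref{lem:escape}(iii).

(ii): With the convention $r_A(Y_T)=L$ on $\{T=\infty\}$,
\begin{equation}\label{eq:Psi}
\Psi_A(z)-\Psi_A(x)+Aq(z)=d_w\,\mathbf E^z\log\big(r_A(Y_T)/r\big).
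\end{equation}
Let $z\in B(x,Kr)$ and $R\ge Kr$. If $r_A(Y_T)>2R$, then $R<L$ and $\tau_{B(x,R)}\le T$. This has probability at most $C(Kr/R)^\alpha$, and the upper bound follows.

For the lower bound let $z\in B(x,c_0r)$, so that $Aq(z)<1$. If $z\in V_N$, the Lipschitz property suffices. Otherwise, for small $c_0$, there is $y\in\partial V_N\cap B(x,r/2)$, and then $AM(y,r/4)<1$. If $y'\in\partial V_N$ has $r'=r_A(y')<r$, Lemma \ref{lem:escape} gives
$$
1\le AM(y',r')\le C\Big(\frac{r'}r\Big)^\alpha AM(y,r+|y-y'|)\le C\Big(\frac{r'}r\Big)^\alpha\Big(1+\frac{|y-y'|}r\Big)^{\alpha'}.
$$
So \eqref{eq:Psi} is at least $-C-C\,\mathbf E^z[\log(1+|Y_T-y|/r);T<\infty]$. This is bounded below by Lemma \ref{lem:escape}(i).

(iii): Since $r_A=L$ for $A\le1$, we may assume $A\ge1$. For $y\in\partial V_N$, doubling and $M(y,L)\ge c$ give $M(y,r_A(y))\asymp1/A$. Lemma \ref{lem:escape}(i) then proves (iii) on $\partial V_N$. It extends to $V_N$ because $r_A(x)\asymp\min_{y\in\partial V_N}(|x-y|+r_A(y))$.

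(iv): Apply Proposition \ref{prop:dim} with $j=\lfloor(1\pm\epsilon)(\delta-\beta)^{-1}\log_\ell N\rfloor$. It shows that $\log(R_N/L)/\log N\to-1/(\delta-\beta)$ in $\omega_N$-probability. This ratio is bounded by (i).
\end{proof}

\section{Proof of Theorem \ref{thm:prob}}\label{sec:prob}

\emph{Notation.} For $0\le s\le h$ let $\Omega_s=\{\varphi\ge-s\text{ on }V_N\}$, and let $\PP_s$ be the law of $\eta=\varphi+s$ given $\Omega_s$. Put $u_s(x)=\EE_s\eta_x$. For $x\in V_N$ let $p_s(x)$ be the density of $\eta_x$ at $0+$, and put $p_s=0$ off $V_N$. We write $\Phi$ for the standard normal distribution function.

Gaussian integration by parts and the equality in \eqref{eq:mass} give
\begin{equation}\label{eq:ibp}
u_s=s+Gp_s,\qquad\frac d{ds}\log\PP(\Omega_s)=\sum_xp_s(x)=\sum_y\mu_N(y)\big(u_s(y)-s\big).
\end{equation}
We rescale by setting
$$
v_s=\frac h{G_*}(u_s-h),\qquad\sigma_s=\frac h{G_*}p_s,\qquad A=A(s)=\frac{h(h-s)}{G_*}\le CN,
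$$
so that $v_s=G\sigma_s-A$. Both theorems rest on the following estimate.

\begin{proposition}\label{prop:key}
For all $s\in[0,h]$ we have $|v_s-d_w\log(r_{A(s)}/L)|\le C$ on $V_N$.
\end{proposition}

\subsection{An equation for the conditional mean}

Superharmonicity of the conditional mean, together with an upper bound on its Laplacian, is a main tool in \cite{CP}. We need the Laplacian up to a factor $1+o(1)$. We drop the index $s$ from $u,p,v,\sigma$; all estimates are uniform in $s$.

\begin{lemma}\label{lem:density}
Suppose that $u\ge h-1$ on $V_N$. Then, uniformly in $x\in V_N$:
\begin{enumerate}
\item $p(x)\le(1+o(1))\gamma_x(u(x))+e^{-cN^2}$;
\item $p(x)\ge(1-o(1))\gamma_x(u(x))$ if $u(x)\le h+1$;
\item $\Var_s(\eta_x)\ge g(x)-CN^{-8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A5), centered linear functionals of $\eta$ have sub-Gaussian tails, with the variances of the free field. For $y\in V_N$, the density of $\eta_y$ is log-concave on $[0,\infty)$ and exceeds a constant $c$ somewhere within $O(1)$ of $u(y)$. It is therefore at least $p(y)\wedge c$ on $[0,1]$. Comparing with the tail bound for $\PP_s(\eta_y\le1)$ gives
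\begin{equation}\label{eq:crude}
p(y)\le e^{-cu(y)^2}\le e^{-cN}.
\end{equation}
In particular (i) holds if $u(x)>N$.

Let $B=B(x,N^{8/\beta})$ and $g_B=G_B(x,x)$, so that $0\le g(x)-g_B\le CN^{-8}$. Let $m$ be the harmonic extension to $B$ of the values of $\eta$ off $B$. Let $\psi$ be an independent centered Gaussian field with covariance $G_B$, and write $P_\psi$ for probability with $m$ fixed. Given its values off $B$, the field $\eta$ has the law of $m+\psi$ conditioned on
$$
\mathcal O=\{m+\psi\ge0\text{ on }B\cap V_N\}.
$$
By \eqref{eq:crude}, $\EE_sm=u-G_Bp=u-O(e^{-cN})$ on $B$. Under the free field $m_x$ has variance $g(x)-g_B$. Hence the event $\mathcal A=\{|m_x-u(x)|\le N^{-2}\}$ satisfies $\PP_s(\mathcal A^c)\le e^{-cN^4}$.

Let $\gamma^B$ be the density of $\psi_x$. Let $\Xi(t)$ be the $P_\psi$-probability that $m+\psi\ge0$ on $(B\cap V_N)\setminus\{x\}$, given $m_x+\psi_x=t$. Then
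\begin{equation}\label{eq:p}
p(x)=\EE_s\Big[\gamma^B(m_x)\frac{\Xi(0)}{P_\psi(\mathcal O)}\Big].
\end{equation}
If $u(x)\le N$, then $\gamma^B(m_x)=(1+O(1/N))\gamma_x(u(x))$ on $\mathcal A$.

(i): Since $G_B\ge0$, the function $\Xi$ is nondecreasing. So $P_\psi(\mathcal O)\ge\Xi(0)\Phi(m_x/\sqrt{g_B})$. The integrand in \eqref{eq:p} is thus at most $(1+o(1))\gamma_x(u(x))$ on $\mathcal A$, and at most $C(1+|m_x|)$ everywhere. By the Cauchy--Schwarz inequality, $\mathcal A^c$ contributes at most $e^{-cN^4}$.

(ii): Since $P_\psi(\mathcal O)\le1$, it suffices to show that $\EE_s\Xi(0)\to1$. Given $m_x+\psi_x=0$, the field at $y\ne x$ is $m_y-\theta_ym_x$ plus a centered Gaussian variable of variance at most $\overline G$. Here $\theta_y=G_B(y,x)/g_B$ is at most the probability that the walk from $y$ hits $x$.

We claim that $\theta_y\le1-c$. By (P2), a cell stays connected when one vertex is removed. Take an $n$-cell containing $y$, with $n$ a large constant. Within it, a path of bounded length leads from $y$, avoiding $x$, to a point at distance at least $\ell^n/2$ from $x$. From that point the walk hits $x$ with probability at most $1/2$, by \eqref{eq:green}. This proves the claim.

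So for $y\in B\cap V_N$, $y\neq x$, we have $\EE_s(m_y-\theta_ym_x)\ge h-2-(1-c)(h+1)\ge ch/2$. The tail bounds and a union bound give $\EE_s[1-\Xi(0)]\le|B|e^{-cN}\to0$.

(iii): In the same way $\EE_sP_\psi(\mathcal O^c)\le e^{-cN}$. By the Cauchy--Schwarz inequality, the variance of $\psi_x$ given $\mathcal O$ is at least $g_B-CP_\psi(\mathcal O^c)^{1/2}$. Now use the law of total variance.
\end{proof}

\begin{lemma}\label{lem:eq}
Suppose that
\begin{equation}\label{eq:apriori}
v\ge-N^{1/4}\quad\text{on }V_N .
\end{equation}
Then $-\Delta v=\sigma=\vartheta e^{-v}\lambda+\zeta$, where $\vartheta\to1$ uniformly, $\zeta$ is supported in $V_N$, and $\|G|\zeta|\|_\infty\to0$.
\end{lemma}

\begin{proof}
The hypothesis implies $u\ge h-1$ on $V_N$, so Lemma \ref{lem:density} applies. We have
$$
\frac{\gamma_x(u(x))}{\gamma_x(h)}=\exp\Big(-\frac{G_*v(x)}{g(x)}-\frac{G_*^2v(x)^2}{2g(x)h^2}\Big).
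$$
At the points of $V_N\setminus\cB$ with $v\le N^{1/4}$ and $g\ge G_*-N^{-1/2}$, this ratio is $(1+o(1))e^{-v(x)}$. There we take $\zeta=0$. Everywhere else we take $\vartheta=1$.

At the remaining points of $V_N\setminus\cB$, either $v>N^{1/4}$, or $g<G_*-N^{-1/2}$ and so $\lambda\le e^{-c\sqrt N}L^{-d_w}$. In both cases $\sigma$ and $e^{-v}\lambda$ are at most $e^{-cN^{1/4}}L^{-d_w}$. These points contribute $o(1)$ to $G|\zeta|$, since $G\one_{V_N}\le CL^{d_w}$. The contribution of $\cB$ is $o(1)$ by Lemma \ref{lem:weight}(i) with $\xi=h-1$.
\end{proof}

In the next two subsections we assume \eqref{eq:apriori} and write $\Psi=\Psi_A$. Since $v+A$ is the potential of a measure on $V_N$,
\begin{equation}\label{eq:ext}
(v-\Psi)(z)=\mathbf E^z[(v-\Psi)(Y_T);\,T<\infty]\qquad(z\in V_\infty).
\end{equation}

\subsection{Lower bound}\label{sec:lower}

Suppose that the minimum of $v-\Psi$ over $V_N$ is $-D<0$. Let it be attained at $x$, and put $r=r_A(x)$. By \eqref{eq:ext}, $v\ge\Psi-D$ everywhere. By Lemma \ref{lem:main}(ii) there is a constant $C_1$ such that the superharmonic function
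$$
w=v-v(x)+C_1
$$
is nonnegative on $B(x,c_0r)$. Let $B=B(x,c_0r/2)$, and let $\lambda'$ be the restriction of $\lambda$ to $B(x,c_0r/2\Lambda)$. Lemmas \ref{lem:weight}(iii) and \ref{lem:main}(i) give
$$
G_B\lambda'(x)\ge c(r/L)^{d_w},\qquad\|G\lambda'\|_\infty\le C(r/L)^{d_w}.
$$
By the maximum principle, $G_B(\one_{\{w\ge K\}}\lambda')\le\|G\lambda'\|_\infty\,w/K$ on $B$. Since $w(x)=C_1$, we can fix a constant $K$ such that $G_B(\one_{\{w<K\}}\lambda')(x)\ge c(r/L)^{d_w}$. On $\{w<K\}$ we have $v<v(x)+K$. Lemma \ref{lem:eq} now yields
$$
C_1=w(x)\ge G_B\sigma(x)\ge ce^{-v(x)}(r/L)^{d_w}-1=ce^D-1 .
$$
Hence $D\le C$.

\subsection{Upper bound}\label{sec:upper}

For every real $a$,
\begin{equation}\label{eq:kato}
-\Delta(v\vee a)\le\one_{\{v>a\}}\sigma\le2e^{-a}\lambda+|\zeta| .
\end{equation}
Since $v\vee0$ vanishes at infinity, the case $a=0$ shows that $v\le G(2\lambda+|\zeta|)\le C$.

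Suppose that the maximum of $v-\Psi$ over $V_N$ is $D>0$. Let it be attained at $x$, and put $r=r_A(x)$. Let $K$ be a large constant, to be chosen; the constants $c,C$ below do not depend on it. If $Kr>L$, then $D=v(x)+d_w\log(L/r)\le C+d_w\log K$. So assume $Kr\le L$.

Put $B=B(x,\Lambda Kr)$ and $\bar M=M(x,2\Lambda Kr)$. Since $AM(x,r)\ge1$, Lemma \ref{lem:escape}(i) gives $A\bar M\ge J$, where $J=cK^\alpha$. Some point of $\partial V_N$ lies within $Cr$ of $x$. For large $K$, Harnack's inequality and doubling at that point give
\begin{equation}\label{eq:exit}
\mathbf E^xq(Y_{\tau_B})\ge cM(x,Kr)\ge c\bar M .
\end{equation}
By \eqref{eq:ext}, $v\le\Psi+D$ everywhere. Put $a=v(x)-J$. Lemma \ref{lem:main}(ii) shows that, on $B(x,2\Lambda Kr)$,
$$
v\vee a\le v(x)+C\log K-\min(Aq,J)\le v(x)+C\log K-Jq/\bar M .
$$
We insert this at the exit time from $B$, and use \eqref{eq:kato}, \eqref{eq:exit} and Lemma \ref{lem:weight}(iii):
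\begin{align*}
v(x)&\le\mathbf E^x(v\vee a)(Y_{\tau_B})+G_B(2e^{-a}\lambda+|\zeta|)(x)\\
&\le v(x)+C\log K-cK^\alpha+CK^{d_w}e^{J-D}+1 .
\end{align*}
Fix $K$ so that $cK^\alpha\ge C\log K+2$. Then $e^D\le CK^{d_w}e^J$, so $D$ is bounded.

\subsection{Raising the wall}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $I$ be the set of $s\in[0,h]$ for which \eqref{eq:apriori} holds. It is closed because $v_s$ is continuous in $s$, and it contains $h$ because $v_h=G\sigma_h\ge0$. For $s\in I$, \S\ref{sec:lower} and Lemma \ref{lem:main}(i) give $v_s\ge-C\log N$ on $V_N$. So $I$ is also open in $[0,h]$ when $N$ is large. Hence $I=[0,h]$, and the bounds of \S\ref{sec:lower} and \S\ref{sec:upper} hold for all $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prob}]
The covariances are nonnegative, so $\PP(\Omega_h)\ge\prod_{x\in V_N}\Phi(h/\sqrt{g(x)})$ by Slepian's inequality. By \eqref{eq:h},
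$$
0\le-\log\PP(\Omega_h)\le\frac Ch\sum_{x\in V_N}\gamma_x(h)\le C\Cp(V_N).
$$
We integrate \eqref{eq:ibp} over $[0,h]$, using $u_s-s=h-s+G_*v_s/h$. This gives
$$
-\frac{\log\PP(\Omega_{V_N}^+)}{G_*\Cp(V_N)}=\frac{h^2}{2G_*}+\frac1h\int_0^h\sum_y\omega_N(y)v_s(y)\,ds+O(1).
$$
Since $A(s)\asymp N(1-s/h)$, Proposition \ref{prop:key} and Lemma \ref{lem:main}(iii) give
\begin{equation}\label{eq:vs}
v_s=d_w\log(R_N/L)+O\big(1+|\log(1-s/h)|\big)\quad\text{on }V_N .
\end{equation}
The error has bounded average over $[0,h]$, which proves \eqref{eq:third}. Lemma \ref{lem:main}(iv) gives \eqref{eq:second}. The convergence of the capacities is Lemma \ref{lem:sol}(ii), and \eqref{eq:first} then follows from \eqref{eq:hbounds}.
\end{proof}

\section{Proof of Theorem \ref{thm:height}}\label{sec:height}

In this section $s=0$, so $\eta=\varphi^+$. We have shown that \eqref{eq:apriori} holds, so Lemmas \ref{lem:density} and \ref{lem:eq} apply.

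\subsection{Height and fluctuations}

Part (ii) is \eqref{eq:vs} with $s=0$. Together with Lemma \ref{lem:main}(i) and \eqref{eq:hbounds}, it gives
$$
\max_{x\in V_N}\Big|u(x)-\sqrt{2G_*\log(t_F^N)}\Big|\le\frac{C\log N}{\sqrt N}.
$$
By (A5) there is a coupling of the two fields on $V_N$ with $\EE[\varphi\mid\varphi^+]=\varphi^+-u$. For this coupling, Lemma \ref{lem:density}(iii) gives
$$
\EE\big[(\varphi_x^+-u(x)-\varphi_x)^2\big]=g(x)-\Var(\varphi_x^+)\le CN^{-8}\qquad(x\in V_N).
$$
This proves part (i).

\subsection{The limiting profile}

Fix a compact subset of $F^\circ$. By part (ii) and Lemma \ref{lem:main}(i), on this set and for large $N$,
$$
|v(x)-d_w\log(1-|x|/L)|\le C,
$$
with $C$ independent of the compact set. On a ball $B$ of radius $\epsilon L$, $v$ is the sum of a harmonic function and $G_B\sigma$. By Lemmas \ref{lem:eq} and \ref{lem:weight}(iii), $G_B\sigma=O(\epsilon^{d_w})+o(1)$ locally uniformly. H\"older continuity of harmonic functions then shows that the functions $v$ are asymptotically equicontinuous on compact subsets of $F^\circ$.

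Let $v_F$ be a subsequential limit. By Lemmas \ref{lem:eq} and \ref{lem:weight}(iii) and by \eqref{eq:mass}, $\rho_F^N\sigma$ converges vaguely on $F^\circ$ to $e^{-v_F}\nu$. By Lemma \ref{lem:sol}(i), $v_F$ solves \eqref{eq:liouville}, and it has the required boundary behavior.

It remains to prove uniqueness, which also gives convergence along the whole sequence. Let $v',v''$ be two solutions. Then $w=v'-v''$ is bounded; suppose that $D=\sup w>0$. In this paragraph constants may depend on $v'$ and $v''$. Take $y$ with $w(y)\ge3D/4$ and put $r=1-|y|$. On the ball of radius $r/2$ about $y$, both $e^{-v'}$ and $e^{-v''}$ are comparable to $r^{-d_w}$. The decomposition used above, now in the continuum, gives an $\epsilon>0$ independent of $y$ such that $w\ge D/2$ on the ball $B$ of radius $\epsilon r$ about $y$.

On $B$, the Laplacian of $w$ is $e^{-v''}-e^{-v'}\ge cr^{-d_w}$. The mean exit time of Brownian motion from $B$, started at $y$, is at least $c(\epsilon r)^{d_w}$. Hence $w(y)\le D-c\epsilon^{d_w}$. This is false when $w(y)$ is close enough to $D$. So $v'\le v''$, and by symmetry $v'=v''$. This proves part (iii). \qed

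\appendix
\section{Appendix}

\subsection{Dirichlet forms on the carpet}

A \emph{cell} of $F_\infty$ is a set $Q=\ell^{-n}(w+F)$ with $n\in\Z$ and $w\in W$. Let $\cE^F$ be the Dirichlet form of Brownian motion on $F$, in any normalization, and put $\cE^Q(f)=\rho_F^n\cE^F(f(\ell^{-n}(w+\cdot)))$. We use the following known facts.

\begin{enumerate}[label={(A\arabic*)},leftmargin=3em,itemsep=3pt]
\item The form $\cE^F$ is the sum of the forms $\cE^Q$ over the cells $Q\subset F$ of a given size. The sum over all cells of a given size defines a strongly local regular Dirichlet form $(\cE^0,\mathcal F)$ on $L^2(F_\infty,\nu)$, and $\cC$ consists of the $f\in C_c(F_\infty)$ for which this sum is finite \cite{BBKT}, \cite[\S2]{CC2}. In particular, by reflection and cut-off, every continuous function of finite energy on a cell extends to an element of $\cC$. The energy measure $\Gamma(f)$, normalized to have mass $\cE^0(f)$, does not charge the boundary of the cube of any cell \cite{Hino,CC}.
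\item The heat kernel of $\cE^0$ satisfies two-sided sub-Gaussian estimates with exponents $d_h,d_w$ \cite{BB99}. Consequently the Green's function is comparable to $|x-y|^{-\beta}$, the mean exit time from the center of a ball of radius $r$ is comparable to $r^{d_w}$, and the Poincar\'e inequality holds with factor $r^{d_w}$. Harmonic functions satisfy the Harnack, H\"older and $L^2$ mean value inequalities. They also satisfy Caccioppoli's inequality $\int\chi^2d\Gamma(f)\le4\int f^2d\Gamma(\chi)$, for $\chi\in\cC$ supported where $f$ is harmonic.
\item For $f\in L^2(F,\nu)$ let $e_n(f)=\rho_F^n\sum(f_Q-f_{Q'})^2$. Here $f_Q$ is the mean of $f$ on $Q$, and the sum is over pairs of cells of side $\ell^{-n}$ in $F$ with a common face. Then $e_n\le Ce_N$ for $n\le N$, and $\cE^F\asymp\sup_ne_n$, both sides being finite exactly on the domain of $\cE^F$ \cite{KZ,HKKZ}; see also \cite[Proposition 2.1]{CU}.
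\item For a cell $Q\subset F$ of side $\ell^{-n}$, let $\phi_Q:F\to Q$ be the map that folds $F$ onto $Q$ by reflections in the grid hyperplanes. Let $\cD$ be a nonzero, conservative, strongly local regular Dirichlet form on $L^2(F,\nu)$ whose domain is stable under all maps $f\mapsto f\circ\phi_Q$. Suppose that $\cD(f\circ\phi_Q)=\cD(f\circ\iota\circ\phi_{Q'})$ for every isometry $\iota:Q'\to Q$ between cells, and that $\cD(f)=m_F^{-n}\sum_Q\cD(f\circ\phi_Q)$ for every $n$. Then $\cD$ is a multiple of $\cE^F$ \cite[Theorem 1.2]{BBKT}.
\end{enumerate}

\subsection{Gaussian measures on convex sets}

\begin{enumerate}[label={(A\arabic*)},leftmargin=3em,start=5]
\item Let $X$ be a centered Gaussian vector, and let $X'$ be $X$ conditioned on a convex set of positive probability. Then $\EE f(X'-\EE X')\le\EE f(X)$ for every convex $f$ \cite{Har}. In particular, $\EE e^{\langle a,X'-\EE X'\rangle}\le e^{\Var\langle a,X\rangle/2}$ for every vector $a$. By Strassen's theorem \cite{Str}, there is a coupling with $\EE[X\mid X']=X'-\EE X'$.
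\end{enumerate}

\end{document}
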